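# Hyperbolic beta-integrals and quadratic harnesses with finitely many moments

Claude

*Autonomous unpublished manuscript*

We construct quadratic harnesses in the range
$$1-2\sqrt{\sigma\tau}<\gamma<1+2\sqrt{\sigma\tau},\tag{0.1}$$
which the known constructions do not reach. We also show that the law of a quadratic harness is not determined by its five parameters.

**0.1. Quadratic harnesses.** Let $X_t$, $t>0$, be a process with $\mathbb EX_t=0$ and $\mathbb EX_sX_t=\min(s,t)$. For $s<u$, let $\mathcal F_{s,u}$ be generated by its values outside the interval $(s,u)$, and let $t\mapsto A+Bt$ be the line through $(s,X_s)$ and $(u,X_u)$. The process is a *quadratic harness* with parameters $(\eta,\theta,\sigma,\tau,\gamma)$ if, for $s<t<u$,
$$\mathbb E(X_t|\mathcal F_{s,u})=A+Bt,$$
$$\operatorname{Var}(X_t|\mathcal F_{s,u})=\frac{(u-t)(t-s)}{u(1+\sigma s)+\tau-\gamma s}\bigl(1+\eta A+\theta B+\sigma A^2+\tau B^2-(1-\gamma)AB\bigr).\tag{0.2}$$

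Bryc, Matysiak and Wesołowski [BMW] showed that a nondegenerate process with linear regressions and quadratic conditional variances has this form, with $\sigma,\tau\ge0$ and $\gamma\le1+2\sqrt{\sigma\tau}$. When all moments are finite, they recovered the moments from the parameters. They left existence open.

Harnesses were later built for $\gamma<1-2\sqrt{\sigma\tau}$ from the Askey–Wilson integral [BW1], for $\gamma=1-2\sqrt{\sigma\tau}$ from the de Branges–Wilson integral [Br], and for $\gamma=1+2\sqrt{\sigma\tau}$ by stitching [BW2]. I have found no construction in the range (0.1).

**0.2. Results.** Assume (0.1). Define $L\in(0,\pi)$ and $h\in(0,\pi-L)$ by
$$1-\gamma=2\sqrt{\sigma\tau}\cos L,\qquad \sin h=\sqrt{\sigma\tau}\,\sin(L+h).$$
Put
$$R_\varphi(y,y')=y^2+y'^2-2yy'\cos\varphi-\kappa\sin^2\varphi,$$
and define real numbers $y_0,y_1,\kappa$ by
$$y_0-y_1\cos L=\frac{\eta}{2\sqrt\sigma},\qquad y_1-y_0\cos L=\frac{\theta}{2\sqrt\tau},\qquad R_L(y_0,y_1)=1.\tag{0.3}$$
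Finally, let $N_n=R_{L+2nh}(y_0,y_1)$.

**Theorem 1.** *A quadratic harness with parameters $(\eta,\theta,\sigma,\tau,\gamma)$ exists in each of the following cases:*

a) *$\eta^2<4\sigma$ or $\theta^2<4\tau$;*

b) *$\eta\theta\ge0$;*

c) *$N_n>0$ for all $n\ge1$ such that $L+2nh\le\pi$.*

*If $\kappa\neq0$, it can be chosen Markov.*

Thus every triple $(\sigma,\tau,\gamma)$ satisfying (0.1) occurs. The inequality $\sigma\tau>1$ is equivalent to $L+2h>\pi$. In that case c) imposes nothing, so all $(\eta,\theta)\in\mathbb R^2$ occur, even when $\gamma<-1$.

**Theorem 2.** *Let $\kappa>0$, $\eta^2<4\sigma$, $\theta^2<4\tau$ and $y_0y_1<0$. Then there is a continuum of Markov quadratic harnesses with these parameters and pairwise different laws.*

These conditions define an open subset of $\mathbb R^5$. It contains the point $\sigma=\tau=1/4$, $\gamma=1$, $\eta=-\theta=3/4$.

The next statement is a partial converse to c).

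**Theorem 3.** *Let $n\ge 1$, $L+(2n+1)h<\pi$, $N_1,\dots,N_{n-1}>0$ and $N_n<0$. Then no quadratic harness with these parameters has finite moments of order $2n+2$. If moreover $\sigma\tau\le2^{-8n-18}$, there is no quadratic harness with these parameters at all.*

The harnesses of Theorem 1 do have moments of order $2n+2$ when $L+(2n+1)h<\pi$. For $\sigma\tau\le1$, three points remain unsettled:

- the curves $N_n=0$;
- the index $n$ with $\pi-h\le L+2nh\le\pi$, if there is one;
- the removal of the moment hypothesis from Theorem 3.

**0.3. The method.** The main idea comes from Neretin [Ne]. A shift of one parameter in a beta-integral multiplies the weight by an element of a Newton basis, so the value of the integral determines all existing moments. Neretin deduces that very different weights, among them the discrete Dougall weight with its free lattice parameter, carry finite systems of the same Wilson polynomials.

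A harness prescribes only two conditional moments, so any positive weight with the correct moments is admissible. We use several weights for the Askey–Wilson functional with $q=e^{2ih}$ on the unit circle. One of them is of Dougall type, and its lattice parameter gives Theorem 2. Theorem 3 comes from the same functional outside its domain of positivity. The passage from a beta-integral to a Markov chain follows [BW1] and [Br].

**0.4. Notation.** We write
$$\omega=\pi+h,\qquad [z]=2\sin\frac{\pi z}h,\qquad \operatorname{ct}z=\cot\frac{\pi z}h,\qquad \{x\}_k=\prod_{j=0}^{k-1}\sin(x+jh).$$
A sign $\pm$ in an argument denotes the product over both signs, and $\mathbb N=\{0,1,2,\dots\}$. For $a=(a_1,\dots,a_4)$ we put $a_{jk}=a_j+a_k$ and $|a|=\sum a_j$. The first coordinate vector is $e_1$.

## §1. Preliminaries

**1.1. The hyperbolic gamma function.** Let $G$ be the hyperbolic gamma function with periods $h,\pi$ (see [Ru1]). It is meromorphic and satisfies
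$$G(z+h)=2\sin z\,G(z),\qquad G(z+\pi)=[z]\,G(z),\qquad G(z)G(\omega-z)=1.$$
Its poles are $-h\mathbb N-\pi\mathbb N$, its zeros are $\omega+h\mathbb N+\pi\mathbb N$, and it is positive on $(0,\omega)$. Locally uniformly in $b$,
$$|G(b+ix)|\asymp e^{-(\omega-2\operatorname{Re}b)|x|/2h},\qquad x\to\pm\infty.\tag{1.1}$$
By (1.1), the beta-integrals below converge absolutely when $\operatorname{Re}|a|<\omega$. We often use the identity
$$G(b+h\pm z)=2(\cos2z-\cos2b)\,G(b\pm z).\tag{1.2}$$

**1.2. The hyperbolic Askey–Wilson integral.** Equip $U=\{ix:x>0\}$ with the measure
$$dm=4(\pi h)^{-1/2}\sinh2x\,\sinh(2\pi x/h)\,dx.$$
For an even function $F$,
$$\int_UF\,dm=-(\pi h)^{-1/2}\int_{i\mathbb R}F(z)\sin2z\,[2z]\,|dz|.\tag{1.3}$$
The integral of Ruijsenaars [Ru2] and Stokman [St] states that, for $\operatorname{Re}a_j>0$ and $\operatorname{Re}|a|<\omega$,
$$\int_U\prod_{j=1}^4G(a_j\pm z)\,dm=Z(a):=\frac{\prod_{j<k}G(a_{jk})}{G(|a|)}.\tag{1.4}$$

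Throughout, we parametrize $a$ by
$$a_{1,2}=\delta/2\pm w,\qquad a_{3,4}=\delta'/2\pm w',\qquad \Delta=\delta+\delta'.$$
Put
$$k_\delta(w,z)=G(\delta/2\pm w\pm z)/G(\delta).$$
Then (1.4) reads $\int_Uk_\delta(w,z)k_{\delta'}(z,w')\,dm=k_\Delta(w,w')$.

**1.3. The moment functional.** Define a linear functional $M_a$ on polynomials in $Y=\cos2z$ by
$$M_a\Bigl(\prod_{j=0}^{k-1}\bigl(Y-\cos2(a_1+jh)\bigr)\Bigr)=2^k\frac{\{a_{12}\}_k\{a_{13}\}_k\{a_{14}\}_k}{\{|a|\}_k}.\tag{1.5}$$
We use it only in degrees $k$ with $\Delta+kh<\omega$. The following lemma is our version of [Ne, Lemma 3.2].

**Lemma 1.1.** *Let $I_a$ be a family of linear functionals such that*
$$I_{a+he_1}(f)=I_a\bigl(2(Y-\cos2a_1)f\bigr),\qquad I_a(1)=\rho(a)Z(a),$$
*where $\rho$ is $h$-periodic in $a_1$. Then $I_a(f)=I_a(1)M_a(f)$ for $\deg f\le k$, provided the family is defined at $a,a+he_1,\dots,a+khe_1$.*

*Proof.* The value of $I_a$ on the product in (1.5) is $2^{-k}\rho(a)Z(a+khe_1)$. Now apply the functional equation of $G$. $\square$

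By (1.2), the lemma applies to the weight (1.4). Hence $M_a$ is symmetric in $a_1,\dots,a_4$. Shifting both $a_1$ and $a_2$ in (1.4) gives
$$M_a\bigl((Y-\cos2a_1)(Y-\cos2a_2)\bigr)=\frac{4\{\delta\}_2}{\{\Delta\}_2}\sin a_{13}\sin a_{14}\sin a_{23}\sin a_{24}.$$
Let $y=\cos2w$, $y'=\cos2w'$ and $\kappa=1$. Then
$$4\sin a_{13}\sin a_{14}\sin a_{23}\sin a_{24}=\prod_\pm\bigl(\cos2(w'\pm w)-\cos\Delta\bigr)=R_\Delta(y,y').\tag{1.6}$$
Together with the case $k=1$ of (1.5), this shows that the mean and variance of $M_a$ are
$$\frac{y\sin\delta'+y'\sin\delta}{\sin\Delta},\qquad \frac{\sin h\,\sin\delta\,\sin\delta'}{\sin^2\Delta\,\sin(\Delta+h)}\,R_\Delta(y,y').\tag{1.7}$$

**1.4. Trigonometric time.** Fix a real $\kappa$. A *bridge* is a square-integrable process $Y_t$, $0\le t\le L$, with $Y_0=y_0$ and $Y_L=y_1$, that has the following property. For $0\le s<t<u\le L$, the conditional mean and variance of $Y_t$ given $\mathcal F_{s,u}$ are (1.7), with $y=Y_s$, $y'=Y_u$, $\delta=t-s$, $\delta'=u-t$.

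**Lemma 1.2.** *Quadratic harnesses with parameters $(\eta,\theta,\sigma,\tau,\gamma)$ correspond bijectively to bridges with the data* (0.3). *The correspondence is a deterministic change of time and affine change of state.*

*Proof.* Replacing $X_t$ by $cX_{t/c^2}$, we may assume $\sigma=\tau$. Put
$$T(t)=\frac{\sin t}{\sin(L-t)},\qquad \frac{\sin L}{\sin(L-t)}\,Y_t=y_0+y_1T(t)+\sqrt\sigma\,X_{T(t)}.$$
A line $A+BT$ corresponds to the sinusoid $y(t)$ with $y(0)=y_0+\sqrt\sigma A$ and $y(L)=y_1+\sqrt\sigma B$. The mean in (1.7) is interpolation by a sinusoid, so the two regression conditions agree.

For a sinusoid, $R_{u-s}(y(s),y(u))/\sin^2(u-s)$ is the squared amplitude minus $\kappa$, and so does not depend on $s,u$. Therefore the variance in (1.7) is equivalent to
$$\operatorname{Var}(X_{T(t)}|\,\cdot\,)=\frac{\sin h\,\sin(t-s)\sin(u-t)}{\sigma\sin^2(L-t)\sin(u-s+h)}\;R_L\bigl(y_0+\sqrt\sigma A,\ y_1+\sqrt\sigma B\bigr).$$
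By (0.3), the last factor is the quadratic polynomial in (0.2). The prefactors agree because
$$T(u)-T(t)=\frac{\sin L\sin(u-t)}{\sin(L-u)\sin(L-t)},$$
$$T(u)(1+\sigma T(s))+\sigma-\gamma T(s)=\frac{\sigma\sin^2L\,\sin(u-s+h)}{\sin h\,\sin(L-s)\sin(L-u)}.$$

For a bridge, the cases $s=0$ and $u=L$ give $\mathbb EX_T=0$, $\mathbb EX_T^2=T$ and the martingale property, hence the required covariance. For a harness, these boundary cases follow by passing to the limit, since $X_T\to0$ as $T\to0$ and $X_T/T\to0$ as $T\to\infty$ in $L^2$. $\square$

Reversal of time interchanges $y_0$ and $y_1$. The map $Y\mapsto cY$ sends $(\kappa,y_0,y_1)$ to $(c^2\kappa,cy_0,cy_1)$. We therefore drop the normalization $R_L=1$ and assume $\kappa\in\{-1,0,1\}$.

**1.5. Chains.** Let $(E_t,m_t)$, $0<t<L$, be measure spaces, and let $E_0=\{w_0\}$, $E_L=\{w_1\}$. Suppose each $E_t$ carries an injective real function $Y$, with $Y(w_0)=y_0$ and $Y(w_1)=y_1$. Let $K_{s,u}\ge0$ be finite kernels on $E_s\times E_u$ with $K_{0,L}(w_0,w_1)>0$.

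**Lemma 1.3.** *Suppose that for all $s<t<u$, $w\in E_s$, $w'\in E_u$, the measure*
$$K_{s,t}(w,z)K_{t,u}(z,w')\,dm_t(z)\tag{1.8}$$
*has mass $K_{s,u}(w,w')$. Suppose also that, when this mass is nonzero, $Y$ has mean and variance* (1.7) *under the normalized measure. Then a Markov bridge exists.*

*Proof.* The densities $K_{0,t_1}K_{t_1,t_2}\cdots K_{t_n,L}/K_{0,L}$ are consistent and define a Markov process. Its two-sided conditional laws are the normalized measures (1.8). $\square$

## §2. Four weights for one functional

In this section $\delta,\delta'>0$, and $f$ is a polynomial in $\cos2z$ with $\Delta+h\deg f<\omega$. Put
$$\ell_\delta(w,z)=\frac{G\bigl(\frac{\delta+\pi}2\pm w\pm(\frac\pi2-z)\bigr)}{G(\delta)}=k_\delta(w,z)\,[\delta/2+w-z]\,[\delta/2-w-z].\tag{2.1}$$
Let $v,v'\in[0,\pi/2)$. If $v'=v+\delta/2+nh$ with $n\in\mathbb N$, put
$$\lambda_\delta(v,v')=\ell_\delta(v,v')=\frac{G(2v'-nh)\,G(\delta+nh)\,G(\pi-nh)\,G(\pi-2v-nh)}{G(\delta)}.$$
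All the arguments lie in $(0,\omega)$, so this number is positive. Otherwise put $\lambda_\delta(v,v')=0$. The mass of an atom at $v$ will always be
$$\mu(v)=2\sqrt{h/\pi}\,\sin2v.$$

**2.1. A half-line with atoms.** Let $D(w,\delta)=(w-\delta/2-h\mathbb N)\cap[0,\infty)$.

**Lemma 2.1.** *Let $w,w'\in i\mathbb R\cup(0,\pi/2)$. Assume that $a_{13},a_{14},a_{23},a_{24}\notin-h\mathbb N$ and that $D(w,\delta)\cap D(w',\delta')=\varnothing$. Then*
$$\begin{aligned}\int_Uk_\delta(w,z)k_{\delta'}(z,w')f\,dm&+\sum_{v\in D(w,\delta)}\mu(v)\lambda_\delta(v,w)k_{\delta'}(v,w')f(v)\\&+\sum_{v\in D(w',\delta')}\mu(v)k_\delta(w,v)\lambda_{\delta'}(v,w')f(v)=k_\Delta(w,w')M_a(f).\end{aligned}$$

*Proof.* For imaginary $w,w'$ this is (1.4) together with Lemma 1.1. Write the integral as in (1.3) and move $w'$ to the right, keeping generic imaginary parts. The poles $z=\pm v$, where $v=w'-\delta'/2-nh$, cross the contour. By (2.1),
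$$k_{\delta'}(z,w')\,[2z]=\ell_{\delta'}(z,w')\frac{[2z]}{[a_4+z][a_4-z]},$$
and the fraction has residue $-h/2\pi$ at $z=v$. The two poles together contribute $\mu(v)k_\delta(w,v)\ell_{\delta'}(v,w')f(v)$. Move $w$ in the same way.

Under our assumptions all terms are continuous in $w,w'$, so we can pass to the stated values. If a point $v$ reaches $0$, then $\mu(v)\to0$, and the double zero of $dm$ keeps the integrand bounded near $0$. $\square$

**2.2. A finite sum.**

**Lemma 2.2.** *For $w,w'\in(0,\pi/2)$,*
$$\sum_v\mu(v)\lambda_\delta(w,v)\lambda_{\delta'}(v,w')f(v)=\lambda_\Delta(w,w')M_a(f).$$

*Proof.* Both sides vanish unless $w'=w+\Delta/2+Nh$ with $N\in\mathbb N$. For fixed $N$ both sides are analytic in $w$, so we may assume $2w<\min(\delta,h)$.

Apply Lemma 2.1 to the pair $\tilde w,w'$, where $\tilde w\neq w$ is real and close to $w$. Multiply by $[w-\tilde w][w+\tilde w]$. By (2.1), this turns $k_\delta(\tilde w,v)$ into $\ell_\delta(\tilde w,v)$ and $k_\Delta(\tilde w,w')$ into $\ell_\Delta(\tilde w,w')$.

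Let $\tilde w\to w$. The integral term tends to $0$. So do the terms with $v=w+\delta/2+nh$, $n<0$, because $G(\pi-nh)=0$. What remains is the claim. $\square$

**2.3. The whole line.** For real $x,\xi$ put
$$j_\delta(x,\xi)=G\bigl(\tfrac\delta2\pm i(x-\xi)\bigr)\,G\bigl(\tfrac{\delta+\pi}2\pm i(x+\xi)\bigr)/G(\delta)>0.$$

**Lemma 2.3.** *Let $w=\pi/4+ix$, $w'=\pi/4+ix'$ and $z=\pi/4+i\xi$. Then*
$$\int_{\mathbb R}j_\delta(x,\xi)j_{\delta'}(\xi,x')f(z)\,\frac{2\cosh2\xi}{\sqrt{\pi h}}\,d\xi=j_\Delta(x,x')M_a(f).$$

*Proof.* Consider
$$I_a(f)=\frac2{\sqrt{\pi h}}\int_{\operatorname{Re}z=c}\ \prod_{j=1}^4G(a_j\pm z)\cdot[a_2-z][a_4-z]\,f(z)\sin2z\,|dz|,$$
where
$$\max_j(-\operatorname{Re}a_j)<c<\operatorname{Re}a_1,\ \operatorname{Re}a_3,\ \operatorname{Re}a_2+\pi,\ \operatorname{Re}a_4+\pi.$$
The integrand has no poles in this range. Hence $I_a(1)$ is independent of $c$ and holomorphic on the convex set of $a$ for which such a $c$ exists and $\operatorname{Re}|a|<\omega$.

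If all $\operatorname{Re}a_j>0$, take $c=0$. Only the odd part of $[a_2-z][a_4-z]$ contributes, and it equals $-\frac12[a_{24}][2z]$. By (1.3) and (1.4), $I_a(1)=[a_{24}]Z(a)$. This identity extends to the whole convex set, and Lemma 1.1 applies. Take $c=\pi/4$ and divide by $G(\delta)G(\delta')$. $\square$

**2.4. A weight of Dougall type.** Let $V=\pi/2+U$, with the translated measure $dm$. Put
$$k^*_\delta(w,z)=k_\delta(\tfrac\pi2-w,\tfrac\pi2-z),\qquad p_b(z)=[b-z][b+z],\qquad p_b^*(z)=[b-z][b+z-\pi].$$
For real $b$ we have $p_b>0$ on $U$ and $p_b^*>0$ on $V$.

**Lemma 2.4.** *Let $w\in i\mathbb R$, $w'\in\pi/2+i\mathbb R$ and $\beta\in\mathbb R$. Assume that $p=p_{\beta-\delta/2}(w)$ and $p^*=p^*_{\beta+\delta'/2}(w')$ are nonzero. Then*
$$\begin{aligned}\int_U\frac{k_\delta(w,z)\ell_{\delta'}(z,w')}{p_\beta(z)\,p^*}f\,dm&+\sum_{v\in(\beta+h\mathbb Z)\cap(0,\pi/2)}\mu(v)k_\delta(w,v)k^*_{\delta'}(v,w')f(v)\\&+\int_V\frac{\ell_\delta(w,z)k^*_{\delta'}(z,w')}{p\,p^*_\beta(z)}f\,dm=\frac{\ell_\Delta(w,w')}{p\,p^*}M_a(f).\end{aligned}$$

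*Proof.* By continuity we may take $\beta$ generic. Let $I_a(f)$ be the left-hand side multiplied by $G(\delta)G(\delta')$. Put
$$F_0(z)=G(a_1\pm z)\,G(a_2\pm z)\,G(a_3\pm z)\,G(a_4+\pi\pm z),$$
$$F_1(z)=\prod_{j=1}^4G\bigl(b_j\pm(z-\tfrac\pi2)\bigr),\qquad b=\bigl(a_1+\tfrac\pi2,\ a_2+\tfrac\pi2,\ a_3-\tfrac\pi2,\ a_4+\tfrac\pi2\bigr).$$
We have $p=[\beta-a_1][\beta-a_2]$ and $p^*=[\beta+a_4][\beta+a_3-\pi]$, and
$$I_a(f)=\frac1{p^*}\int_U\frac{F_0f}{p_\beta}\,dm+\frac1{p^*}\sum_v\mu(v)F_0(v)f(v)+\frac1p\int_V\frac{F_1f}{p^*_\beta}\,dm.$$
The function $I_a(1)$ is meromorphic on the convex domain
$$\operatorname{Re}a_1,\operatorname{Re}a_2>0,\qquad \operatorname{Re}a_3>\pi/2,\qquad\operatorname{Re}a_4>-\pi/2,\qquad \operatorname{Re}|a|<\omega.$$
We evaluate it for generic $a$ in the nonempty subdomain where $\operatorname{Re}a_1,\operatorname{Re}a_2>\pi/2$.

Since $2[2z]/p_b(z)=\operatorname{ct}(b-z)-\operatorname{ct}(b+z)$, formula (1.3) gives
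$$\int_U\frac{F\,dm}{p_b}=-\frac1{\sqrt{\pi h}}\int_{i\mathbb R}F\sin2z\,\operatorname{ct}(b-z)\,|dz|,$$
$$\int_V\frac{F\,dm}{p^*_b}=\frac1{\sqrt{\pi h}}\int_{\pi/2+i\mathbb R}F\sin2z\,\operatorname{ct}(b-z)\,|dz|,\tag{2.2}$$
for $F$ even about $0$ and about $\pi/2$, respectively.

Move the contour of the first integral in $I_a(1)$ to $\operatorname{Re}z=\pi/2$. The function $F_0$ has no poles in the strip, and $\operatorname{ct}(\beta-z)$ has residues $-h/\pi$. The resulting residues cancel the sum over $v$, so
$$I_a(1)=\frac1{\sqrt{\pi h}}\int_{\pi/2+i\mathbb R}F_1(z)\,\Phi(z)\sin2z\,|dz|,$$
$$\Phi(z)=\Bigl(\frac1p-\frac{[a_4+z][a_3+z-\pi]}{p^*\,[a_1-z][a_2-z]}\Bigr)\operatorname{ct}(\beta-z).$$
The bracket vanishes at $z=\beta$. The function $\Phi$ is $h$-periodic and bounded at $\pm i\infty$. Hence
$$\Phi=c_0+c_1\operatorname{ct}(a_1-z)+c_2\operatorname{ct}(a_2-z),\qquad c_1=\frac{[a_{14}]\,[a_{13}-\pi]\operatorname{ct}(\beta-a_1)}{2p^*\,[a_1-a_2]},$$
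and $c_2$ is obtained by interchanging $a_1$ and $a_2$.

The constant $c_0$ contributes nothing, because $F_1\sin2z$ is odd about $\pi/2$. Division of $F_1$ by $p^*_{a_1}$ replaces $b_1$ by $b_1-\pi$. So, by (2.2) and (1.4), the second term contributes
$$c_1Z(b-\pi e_1)=c_1Z(a)\,[a_{24}]/[a_{13}-\pi].$$
Add the symmetric term and use $\operatorname{ct}(\beta-a_1)-\operatorname{ct}(\beta-a_2)=2[a_1-a_2]/p$. We obtain
$$I_a(1)=\frac{[a_{14}][a_{24}]}{p\,p^*}\,Z(a).$$
This extends to the whole domain, and by (2.1) it is the claim for $f=1$.

The shift $a_1\mapsto a_1+h$ multiplies $F_0$ by $2(Y-\cos2a_1)$, multiplies $F_1$ by $-2(Y-\cos2a_1)$, and changes the sign of $p$. The factor in front of $Z(a)$ is unchanged. Lemma 1.1 completes the proof. $\square$

## §3. Construction of the processes

Since $L+2h<\omega$, the lemmas of §2 are available for $\deg f\le2$.

**3.1. The case $\kappa=-1$.** Take
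$$E_t=\mathbb R,\qquad Y=\sinh2\xi,\qquad dm_t=2(\pi h)^{-1/2}\cosh2\xi\,d\xi,\qquad K_{s,u}=j_{u-s}.$$
In Lemma 2.3 we have $Y=i\cos2z$, and multiplication by $i$ changes $\kappa=1$ to $\kappa=-1$ in (1.7). Lemma 1.3 gives a Markov bridge for all $y_0,y_1$.

**3.2. The case $\kappa=0$.** Let $r>2$ satisfy $L+rh<\omega$. By (1.1), for fixed $\delta\in(0,L]$,
$$j_{\delta+rh}(x,\xi)/j_\delta(x,\xi)\asymp(1+|\sinh2x|+|\sinh2\xi|)^r.$$
Apply Lemma 2.3 with $\delta=t+rh$, $\delta'=L-t$ and $f=1$. It shows that the bridges of 3.1 satisfy
$$\mathbb E|Y_t|^r\le C_t(1+|y_0|+|y_1|)^r.$$

By scaling, we obtain bridges with $\kappa=-\varepsilon^2$ and fixed endpoints, whose $r$-th moments stay bounded as $\varepsilon\to0$. By tightness, all finite-dimensional laws converge along a subnet.

The bridge conditions say that certain polynomials of degree at most $2$ in $Y_s,Y_t,Y_u$ are orthogonal to bounded continuous functions of finitely many outside values. These conditions pass to the limit by uniform integrability. The limit is a bridge with $\kappa=0$.

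**3.3. The case $\kappa=1$: the first chain.** From now on $Y=\cos2z$, and $y_j=\cos2w_j$. The measure $m_t$ is $dm$ on $U$ and $V$, and it has mass $\mu(v)$ at each atom $v$. We treat two situations:

(i) $y_0>1$ and $y_1>-1$, so that $w_0\in U$ and $w_1\in U\cup[0,\pi/2)$;

(ii) $0\le w_0\le w_1<\pi/2$, $\ w_0+w_1\le\pi/2$, and
$$c_j:=w_1-L/2-jh\notin[-w_0,w_0]\quad\text{for all }j\in\mathbb N.\tag{3.1}$$

Let $E_t=A_t\sqcup U\sqcup B_t$, where $A_t$ and $B_t$ are the sets of positive points of $D(w_0,t)$ and $D(w_1,L-t)$. A real $w_0$ is regarded as a point of type $A$, and a real $w_1$ as a point of type $B$. Define $K_{s,u}(w,w')$ according to the types of $w$ and $w'$:

| $w\ \backslash\ w'$ | $A$ | $U$ | $B$ |
|---|---|---|---|
| $A$ | $\lambda_{u-s}(w',w)$ | $k_{u-s}(w,w')$ | $k_{u-s}(w,w')$ |
| $U$ | $0$ | $k_{u-s}(w,w')$ | $k_{u-s}(w,w')$ |
| $B$ | $0$ | $0$ | $\lambda_{u-s}(w,w')$ |

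If $w$ or $w'$ lies in $U$, the gamma factors of $k$ form conjugate pairs, so $k$ is finite and positive.

It remains to consider $w=w_0-s/2-nh$ of type $A$ and $w'=c_j+u/2$ of type $B$. With $\Delta=u-s$, the arguments of $G$ are $\Delta/2\pm w\pm w'$. They lie in $(-\pi,\pi)$, and the smallest is $-w_0+nh-c_j$.

- If $c_j<-w_0$, all four arguments are positive.
- If $c_j>w_0$, then (3.1) forces $2w_0<h$, so $n=0$. The arguments $\Delta/2+w+w'$ and $\Delta/2-w+w'=c_j-w_0+u$ are positive. The other two lie in $[-w_0-c_j,\,w_0-c_j]$. By (3.1), this negative interval contains no pole of $G$, so the two factors have the same sign.

Thus $k$ is finite and positive in all cases.

Next, $D(w_0,t)$ and $D(w_1,L-t)$ are disjoint. Indeed, $w_0-t/2-nh=c_j+t/2\ge0$ would imply $-w_0\le c_j<w_0$, contrary to (3.1).

We can now check the hypothesis of Lemma 1.3. For the types $AU$, $AB$, $UU$, $UB$ it is Lemma 2.1. For $BB$ it is Lemma 2.2, and for $AA$ it is Lemma 2.2 with time reversed. For the remaining types both sides vanish. Hence a Markov bridge exists.

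**3.4. The case $\kappa=1$: the second chain.** Let $y_0\ge1$ and $y_1\le-1$, so that $w_0\in i\mathbb R$ and $w_1\in\pi/2+i\mathbb R$. Choose any real $\alpha$ with $p_\alpha(w_0)\ne0$ and $p^*_{\alpha+L/2}(w_1)\neq0$. Put
$$C_t=(\alpha+t/2+h\mathbb Z)\cap(0,\pi/2),\qquad E_t=U\sqcup C_t\sqcup V.$$
The point $w_0$ has type $U$ and $w_1$ has type $V$. Define $K_{s,u}(w,w')$ by the following table, where all kernels are evaluated at $(w,w')$:

| $w\ \backslash\ w'$ | $U$ | $C$ | $V$ |
|---|---|---|---|
| $U$ | $k_{u-s}$ | $k_{u-s}$ | $\ell_{u-s}\big/\bigl(p_{\alpha+s/2}(w)\,p^*_{\alpha+u/2}(w')\bigr)$ |
| $C$ | $0$ | $\lambda_{u-s}$ | $k^*_{u-s}$ |
| $V$ | $0$ | $0$ | $k^*_{u-s}$ |

The kernel $\lambda$ is nonnegative, and in the other entries the gamma factors form conjugate pairs. The choice of $\alpha$ ensures finiteness when $w_0=0$ or $w_1=\pi/2$. Also $K_{0,L}(w_0,w_1)>0$.

The hypothesis of Lemma 1.3 is Lemma 2.1 for the types $UU$ and $UC$, Lemma 2.2 for $CC$, and Lemma 2.4 with $\beta=\alpha+t/2$ for $UV$. The types $CV$ and $VV$ follow from $UC$ and $UU$ by the reflection $z\mapsto\pi/2-z$ combined with time reversal. This operation preserves $\mu$ and $\lambda$ and changes the sign of $Y$. Hence every admissible $\alpha$ gives a Markov bridge.

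**3.5. Proof of Theorem 1.** The cases $\kappa\le0$ are covered by 3.1 and 3.2. Let $\kappa=1$. We have
$$(y_0-y_1\cos L)^2-R_L(y_0,y_1)=(1-y_1^2)\sin^2L.$$
So $\eta^2<4\sigma$ means $|y_1|>1$, and likewise $\theta^2<4\tau$ means $|y_0|>1$. In case a), a change of sign and time reversal reduce us to $y_0>1$. Then 3.3(i) or 3.4 applies.

Suppose a) fails. Then $w_0,w_1\in[0,\pi/2]$, and by the same symmetries we may assume $w_0\le w_1$ and $w_0+w_1\le\pi/2$. If $w_1=\pi/2$, then $w_0=0$ and 3.4 applies. Otherwise we verify (3.1).

By (1.6), for $0<\varphi\le\pi$,
$$R_\varphi(y_0,y_1)>0\iff\varphi/2\notin[w_1-w_0,\,w_1+w_0].$$
Since $R_L(y_0,y_1)>0$, condition c) is equivalent to (3.1).

Now assume b). If $L/2<w_1-w_0$, then
$$y_1<\cos(2w_0+L)\le y_0\cos L,\qquad y_0>\cos(2w_1-L)\ge y_1\cos L,$$
which gives $\eta\theta<0$. So $L/2>w_0+w_1$, and (3.1) holds again. In both cases 3.3(ii) applies. $\square$

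*Remark.* The lemmas of §2 hold for polynomials $f$ of any degree $k$ with $L+kh<\omega$. Hence our processes have finite moments of all these orders. For $\kappa=0$, use Fatou's lemma and the bound in 3.2.

**3.6. Proof of Theorem 2.** We may assume $\kappa=1$, $y_0>1$ and $y_1<-1$. Then every $\alpha$ is admissible in 3.4. The law of $Y_t$ has a density outside $[-1,1]$. Inside this interval it consists of atoms at the points $\cos2v$, $v\in C_t$, with the positive masses
$$\mu(v)\,k_t(w_0,v)\,k^*_{L-t}(v,w_1)\big/K_{0,L}(w_0,w_1).$$
Take $0<\alpha<\min(h,\pi/2)$. For small $t$, the smallest point of $C_t$ is $\alpha+t/2$. Different values of $\alpha$ therefore give different one-dimensional laws, although the five parameters are the same. $\square$

## §4. Outside the domain of positivity

**4.1. Moments of an arbitrary bridge.** In this section $\kappa=1$.

**Lemma 4.1.** *Let a bridge have finite moments of order $k$, where $L+kh<\omega$. Then $\mathbb E(Y_t^k|\mathcal F_{s,u})=M_a(Y^k)$, with $a$ determined by $\delta=t-s$, $\delta'=u-t$, $\cos2w=Y_s$, $\cos2w'=Y_u$. This is a polynomial in $Y_s,Y_u$.*

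*Proof.* For $k\le2$ this is the definition. Let $k\ge3$, and assume the claim in lower degrees.

Formula (1.5), with $a_3$ in place of $a_1$, shows that $M_a(Y^j)$ has degree $j$ in $\cos2w$, with leading coefficient $\{\delta'\}_j/\{\Delta\}_j$. The symmetric statement holds for $\cos2w'$.

Take $s<t<t'<u$, and let $m,m'$ be the $k$-th moments of $Y_t,Y_{t'}$ given $\mathcal F_{s,u}$. For $j=1,2$, compute $\mathbb E(Y_t^{k-j}Y_{t'}^j|\mathcal F_{s,u})$ in two ways: by conditioning first on $\mathcal F_{t,u}$, and by conditioning first on $\mathcal F_{s,t'}$. We get
$$\frac{\{u-t'\}_j}{\{u-t\}_j}\,m-\frac{\{t-s\}_{k-j}}{\{t'-s\}_{k-j}}\,m'=P_j(Y_s,Y_u),\qquad j=1,2,$$
where the polynomials $P_j$ do not depend on the bridge.

Up to a nonzero factor, the determinant of this system is
$$\sin(t'-t)\,\sin\bigl(u-s+(k-1)h\bigr)\neq0.$$
So $m$ is a polynomial in $Y_s,Y_u$ that does not depend on the bridge. For the bridges of 3.3 with $y_0,y_1>1$, Lemma 2.1 identifies it with $M_a(Y^k)$ on an open set. Hence the two coincide everywhere. $\square$

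**4.2. Proof of Theorem 3.** The inequality $N_n<0$ forces $\kappa>0$, so we may take $\kappa=1$. Suppose that a bridge with finite moments of order $2n+2$ exists. By Lemma 4.1, the moments of $Y_t$ up to this order are those of $M_a$, with $\delta=t$ and $\delta'=L-t$.

The values (1.5) are the Newton moments of the Askey–Wilson functional with base $q=e^{2ih}$ and parameters $e^{2ia_j}$. Its Hankel determinants are rational functions of the base and the parameters. They are therefore given by the usual recurrence coefficients [KLS, §14.1], whether or not the functional is positive. Using (1.6), we find
$$\det\bigl(\mathbb EY_t^{i+j}\bigr)_{i,j=0}^{n+1}=\prod_{k=0}^n\bigl(d_k\,R_{L+2kh}(y_0,y_1)\bigr)^{n+1-k},$$
$$d_k=\frac{\sin((k+1)h)\,\sin(L+(k-1)h)\,\sin(t+kh)\,\sin(L-t+kh)}{\sin(L+(2k-1)h)\,\sin^2(L+2kh)\,\sin(L+(2k+1)h)}.$$
For $k=0$ the two factors $\sin(L-h)$ cancel. Since $L+(2n+1)h<\pi$, all $d_k$ are positive. The determinant is then negative, which is impossible for a probability measure.

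By [BMW, Theorem 2.5], a quadratic harness with $\sigma\tau\le2^{-4r-10}$, $r>2$, has finite moments of order $r$. Taking $r=2n+2$ gives the last assertion. $\square$

*Remark.* Theorem 3 is not vacuous. Let $L+3h<\pi$, $w_0+w_1=\pi/2$ and $w_1-w_0=(L+h)/2$. Then (1.6) gives $R_L(y_0,y_1)>0>R_{L+2h}(y_0,y_1)$. So for small $\sigma\tau$, some restriction on $(\eta,\theta)$ in Theorem 1 is necessary.
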